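\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb{Z})}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\tom}{\widetilde{\omega}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks[2]

\begin{document}

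\title{One-point theta functions for quasi-lisse\\ vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
One-point theta functions are attached to all genus one blocks of a vertex operator algebra (VOA), and their transformation law under $\SL$ is proved without rationality. For a $C_2$-cofinite VOA they are shown to be entire on the whole weight one space. For every quasi-lisse VOA they are shown to continue meromorphically along any abelian subalgebra which acts semisimply, and to lie in a finite-dimensional space invariant under the Jacobi group. The main step is that the differential system they satisfy has trivial monodromy.
\end{abstract}

\noindent
{\it Keywords:} vertex operator algebras; modular invariance; Jacobi forms

\section{Introduction}

By a theorem of Zhu \cite{Zhu}, the one-point functions of a rational, $C_2$-cofinite vertex operator algebra (VOA) span a finite-dimensional representation of $\SL$. Miyamoto \cite{Miy1} found that the same representation governs characters into which exponentials of weight one zero modes have been inserted, and Krauel \cite{Kr} extended this from characters to one-point functions. Much attention has since moved to VOAs that are not rational, and especially to the quasi-lisse VOAs of Arakawa and Kawasetsu \cite{AK}. This paper proves the convergence, analytic continuation and transformation law of one-point theta functions in that setting.

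Let $V=\bigoplus_{n\geq0}V_n$ be a VOA of central charge $\mathbf c$ with $V_0=\C\vac$. We mostly use Zhu's isomorphic structure $Y[a,z]=Y(e^{zL(0)}a,e^z-1)=\sum a[n]z^{-n-1}$. It has conformal vector $\tom=\omega-\frac{\mathbf c}{24}\vac$ and weight spaces $V_{[n]}$, and we write $\wt[v]=n$ for $v\in V_{[n]}$. The space $\g:=V_{[1]}$ is a Lie algebra with bracket $u[0]u'$ and a symmetric form given by $u[1]u'=\ip{u,u'}\vac$. The map $J\mapsto J+\frac12L(1)J$ identifies $V_1$ with $\g$, and changes the zero mode $o(J)$ only by a constant. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL$ and $\tau\in\HH$ we put
\[
q=e^{2\pi i\tau},\qquad \gamma\tau=\frac{a\tau+b}{c\tau+d},\qquad j=c\tau+d,\qquad s=\frac{c}{c\tau+d}.
\]

Krauel's functions are
\begin{equation}\label{Phi}
\Phi_M(v:(J,K),\tau)=\tr_M e^{2\pi i\left(o(J)+\frac12\ip{J,K}\right)}\,o(v)\,q^{o(\tom)+o(K)+\frac12\ip{K,K}}.
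\end{equation}
He assumes that (i) $V$ is rational and $C_2$-cofinite, with irreducible modules $M^1,\dots,M^N$, (ii) $J,K\in V_1$ obey Heisenberg relations, (iii) $J(0)$ and $K(0)$ are semisimple, (iv) $J$ and $K$ are quasi-primary, and (v) the traces converge. The conclusion \cite[Theorem 1.1]{Kr} is
\begin{equation}\label{Krauel}
\Phi_{M^k}(v:(J,K),\gamma\tau)=j^{\wt[v]}\sum_{l=1}^NA^\gamma_{k,l}\,\Phi_{M^l}\bigl(e^{c(J+\gamma\tau K)[1]}v:(dJ+bK,cJ+aK),\tau\bigr),
\end{equation}
where $A^\gamma$ is Zhu's matrix.

Without rationality, traces need not span an invariant space, so we work with blocks. For a Laurent series $\psi(z)$ put $a_\psi=\Res_z\psi(z)Y[a,z]$. Let $\zeta(z,\tau)$ be the logarithmic derivative of the odd theta function for the lattice $\Lambda=2\pi i(\Z+\Z\tau)$. A \emph{block} is a function $S(v,\tau)$, linear in $v\in V$ and holomorphic in $\tau\in\HH$, such that
\[
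S(a_\psi b,\tau)=0,\qquad q\partial_qS(v,\tau)=S(\tom_\zeta v,\tau)
\]
for all $a,b,v\in V$ and all elliptic functions $\psi$ with poles in $\Lambda$. The blocks form a space $\mathcal C(V)$, on which $\SL$ acts by $(S|\gamma)(v,\tau)=S(j^{-L[0]}v,\gamma\tau)$. If $V$ is quasi-lisse, in particular if it is $C_2$-cofinite, then $\mathcal C(V)$ is finite-dimensional and contains $S_M(v,\tau)=\tr_Mo(v)q^{o(\tom)}$ for each ordinary module $M=\bigoplus_{n\ge0}M_{\lambda+n}$ \cite{Zhu,AK,SYZ}. In the $C_2$-cofinite case it also contains the pseudo-trace functions of \cite{Miy2}. We define the \emph{one-point theta function} of a block $S$ as the formal power series in $u\in\g$
\begin{equation}\label{Theta}
\Theta_S(v;u,\tau):=S\bigl(e^{2\pi i\,u_\zeta}v,\tau\bigr).
\end{equation}

\begin{theorem}\label{ThmA}
Let $V$ be $C_2$-cofinite and $S\in\mathcal C(V)$. Then $\Theta_S(v;u,\tau)$ converges to a holomorphic function on $\g\times\HH$. For homogeneous $v$ and $\gamma\in\SL$,
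\begin{equation}\label{law}
\Theta_S\Bigl(v;\frac u{c\tau+d},\gamma\tau\Bigr)=(c\tau+d)^{\wt[v]}\,e^{\frac{\pi ic\ip{u,u}}{c\tau+d}}\,\Theta_{S|\gamma}\Bigl(e^{\frac{c\,u[1]}{c\tau+d}}v;u,\tau\Bigr).
\end{equation}
For an ordinary module $M$, the series on the right of
\begin{equation}\label{trace}
\Theta_{S_M}(v;u,\tau)=\sum_{n\geq0}q^{\lambda+n-\mathbf c/24}\tr_{M_{\lambda+n}}o(v)e^{2\pi i\,o(u)}
\end{equation}
converges locally uniformly on $\g\times\HH$, and equality holds.
\end{theorem}

\begin{corollary}\label{CorA}
Let $V$ be $C_2$-cofinite. For $S\in\mathcal C(V)$ and arbitrary $J,K\in\g$ put $\Phi_S(v:(J,K),\tau)=e^{\pi i\ip{J+\tau K,K}}\Theta_S(v;J+\tau K,\tau)$. Then
\[
\Phi_S(v:(J,K),\gamma\tau)=j^{\wt[v]}\,\Phi_{S|\gamma}\bigl(e^{c(J+\gamma\tau K)[1]}v:(dJ+bK,cJ+aK),\tau\bigr).
\]
If $J[0]K=0$, then $\Phi_{S_M}$ is the function \eqref{Phi}.
\end{corollary}

For rational $V$ and commuting $J,K$ this is \eqref{Krauel}. Thus rationality and (iii)--(v) are unnecessary, and so is (ii) once the two exponentials in \eqref{Phi} are merged into one. Section \ref{SecApp} shows that (ii) cannot be dropped if they are kept apart.

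Now let $V$ be quasi-lisse, and let $\h\subseteq\g$ be an abelian subalgebra whose operators $h[0]$ are semisimple on $V$. We call the weights $\alpha\in\h^*$ \emph{charges}. Fix finitely many strong generators $a^\nu\in V_{[d_\nu]}$ of charges $\alpha_\nu$, and set
\[
\mathcal D=\bigcup_{\alpha_\nu\neq0}\{(u,\tau)\in\h\times\HH\mid\alpha_\nu(u)\in\Z+\Z\tau\},\qquad\mathcal X=(\h\times\HH)\setminus\mathcal D.
\]
The equations defining $\mathcal C(V)$ have a counterpart over $\h\times\HH$, recalled in Subsection \ref{SubBlocks}. We call its local solutions $F(v;u,\tau)$ \emph{Jacobi blocks}. For such functions put
\begin{align}
(F|\gamma)(v;u,\tau)&=e^{-\pi is\ip{u,u}}F\bigl(j^{-L[0]}e^{-su[1]}v;u/j,\gamma\tau\bigr),\label{slash}\\
(F|[\lambda,\mu])(v;u,\tau)&=e^{2\pi i\ip{\lambda,u}+\pi i\tau\ip{\lambda,\lambda}}F\bigl(e^{\lambda[1]}v;u+\lambda\tau+\mu,\tau\bigr),\label{ell}
\end{align}
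where $\lambda,\mu\in\h$ are such that all $\alpha_\nu(\lambda)$ and $\alpha_\nu(\mu)$ are integers. The following is our main result.

\begin{theorem}\label{ThmB}
Let $V$ be any quasi-lisse VOA, and let $\h$ be as above.
\begin{enumerate}
\item[(a)] Every germ of a Jacobi block on $\mathcal X$ extends to a single-valued meromorphic Jacobi block on $\h\times\HH$, with poles in $\mathcal D$. These blocks form a finite-dimensional space $\mathcal J(V,\h)$, invariant under \eqref{slash} and \eqref{ell}.
\item[(b)] For $S\in\mathcal C(V)$, the restriction of $\Theta_S(v;u,\tau)$ to $u\in\h$ converges near $\{0\}\times\HH$. It continues to an element of $\mathcal J(V,\h)$ and satisfies \eqref{law}.
\item[(c)] For an ordinary module $M$, the series \eqref{trace} converges locally uniformly to $\Theta_{S_M}$ on the domain $\max_\nu|\im\alpha_\nu(u)|<\im\tau$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{CorB}
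Let $V$ be quasi-lisse, and suppose a Cartan subalgebra of $\g$ acts semisimply on $V$; this holds, for example, if $\g$ is semisimple. Then each $\Theta_S$ continues meromorphically to all of $\g\times\HH$, and \eqref{law} holds there.
\end{corollary}

For rational, $C_2$-cofinite $V$, cases of convergence were obtained in \cite{DLiuMa,Yam}. Transformation laws of the shape \eqref{law} also appear in \cite{HE} for $N=2$ algebras and in \cite{AE} under a relative rationality hypothesis.

The work closest to Theorem \ref{ThmB} is that of Arakawa, van Ekeren and Li \cite{AEL}. They treat one current with integral charges, and assume that $V$ is \emph{stably quasi-lisse}, meaning that the fixed locus of the current in the associated variety has finitely many symplectic leaves. They prove that the Jacobi blocks are governed by a holonomic system with regular singularities. If $V$ is also \emph{stably rational}, they prove that the solutions are spanned by trace functions and that this span is invariant under the Jacobi group. The formal properties of the system in Subsection \ref{Step2} are higher rank versions of their results.

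Theorem \ref{ThmB} assumes no form of rationality. Its main new content is that the monodromy around $\mathcal D$ is always trivial, so that the solutions are meromorphic functions. We also show that every quasi-lisse VOA is stably quasi-lisse (Lemma \ref{LemFixed}), and the proof of (a) uses only this consequence. We make no claim that $\mathcal J(V,\h)$ is spanned by traces.

One case remains open. If $V$ is quasi-lisse but not $C_2$-cofinite, and no Cartan subalgebra of $\g$ acts semisimply, then for general $u\in\g$ we prove \eqref{law} only as an identity of formal series. That formal identity holds for every VOA.

The theorems and corollaries are proved in Section \ref{SecProofs}. Section \ref{SecApp} applies them to affine VOAs and shows that the poles really occur.

\section{Preliminaries and notation}

\subsection{Elliptic functions}\label{SubEll}

Write $w=e^z$, use primes for $z$-derivatives, and put
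\[
\theta(z)=(e^{z/2}-e^{-z/2})\prod_{k\geq1}(1-q^kw)(1-q^kw^{-1}),\quad\zeta=\frac{\theta'}\theta,\quad P(z,\sigma)=\frac{\theta'(0)\,\theta(z-2\pi i\sigma)}{\theta(z)\,\theta(-2\pi i\sigma)}.
\]
The function $\zeta=z^{-1}+O(z)$ is odd and satisfies the classical identities
\begin{gather}
\zeta=\frac12\,\frac{w+1}{w-1}+\sum_{k\geq1}\frac{q^k}{1-q^k}(w^{-k}-w^k),\qquad\zeta(z+2\pi i\tau)=\zeta(z)-1,\label{zeta1}\\
\zeta(z/j,\gamma\tau)=j\,\zeta(z,\tau)+\frac{cz}{2\pi i},\qquad q\partial_q\zeta=\tfrac12\zeta''+\zeta\zeta'.\label{zeta2}
\end{gather}
The functions $\zeta\zeta'$, $\zeta\zeta''$ and $\zeta\zeta'''$ have residue zero at $z=0$, since the second is even and the others are derivatives.

A meromorphic function $\psi$ with poles in $\Lambda$ is called \emph{$\sigma$-elliptic} if $\psi(z+2\pi i)=\psi(z)$ and $\psi(z+2\pi i\tau)=e^{2\pi i\sigma}\psi(z)$. These functions have the basis $1,\zeta',\zeta'',\dots$ if $\sigma=0$, and the basis $P,P',P'',\dots$ if $\sigma\notin\Z+\Z\tau$.

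We have $P=z^{-1}+O(1)$ at $z=0$. The Laurent coefficients of $P$ at $z=0$ are holomorphic in $(\sigma,\tau)$ apart from at most simple poles along $\sigma=m+n\tau$. The residue of $P$ along this divisor is a multiple of $e^{nz}$. For $\sigma\notin\Z$, the coefficients are holomorphic in $(\sigma,q)$ near $q=0$.

\subsection{Weight one elements of a VOA}

The commutator formula of $(V,Y[\ ])$ and the grading by $L[0]$ give
\begin{equation}\label{comm}
[a_\psi,Y[b,z]]=\sum_{k\geq0}\frac{\psi^{(k)}(z)}{k!}Y[a[k]b,z],\qquad j^{L[0]}a_\psi j^{-L[0]}=j^{\wt[a]-1}a_{\psi(z/j)}.
\end{equation}
For $u\in\g$, skew-symmetry gives $u[0]u=0$, $u[0]\tom=0$, $u[1]\tom=u$ and $u[2]\tom\in\C\vac$. If $u,h\in\g$ commute, it follows that
\begin{equation}\label{heis}
[u_\psi,h_\chi]=\ip{u,h}\Res_z\psi'\chi.
\end{equation}
In particular the $u[k]$ with $k\geq0$ commute, $[u_\zeta,h_\zeta]=0$, and $[u[1],h_\zeta]=\ip{u,h}$. If $u[0]a=\alpha(u)a$, then \eqref{comm} also gives
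\begin{equation}\label{shift}
e^{su[1]}a_\psi e^{-su[1]}=\bigl(e^{su[1]}a\bigr)_{e^{s\alpha(u)z}\psi}.
\end{equation}

On a module, write $Y(w^{L(0)}a,w)=\sum_ko_k(a)w^{-k}$, so that $o_0(a)=o(a)$ and $o_k(a)$ lowers degrees by $k$. Let $\psi$ be a rational function of $w$ with poles in $\{0,1,\infty\}$, with expansions $\sum\psi^\infty_kw^k$ at $\infty$ and $\sum\psi^0_kw^k$ at $0$. The Jacobi identity says that
\begin{equation}\label{Jacobi}
o_m(a_\psi b)=\sum_{k\in\Z}\bigl(\psi^\infty_k\,o_k(a)o_{m-k}(b)-\psi^0_k\,o_{m-k}(b)o_k(a)\bigr).
\end{equation}

\subsection{Jacobi blocks and quasi-lisse VOAs}\label{SubBlocks}

Let $\h$ be as in the introduction. A \emph{Jacobi block} on an open subset of $\h\times\HH$ is a function $F(v;u,\tau)$, linear in $v$ and holomorphic in $(u,\tau)$, which satisfies the following conditions (compare \cite{MTZ,HE,AEL}).
\begin{enumerate}
\item[(W)] $F(a_\psi b;u,\tau)=0$ whenever $a$ has charge $\alpha$, the function $\psi$ is $\alpha(u)$-elliptic, and either $\alpha=0$ or $\alpha(u)\notin\Z+\Z\tau$.
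\item[(U)] $\partial_hF(v)=2\pi i\,F(h_\zeta v)$ for $h\in\h$, where $\partial_h$ differentiates $u$ in the direction $h$.
\item[(T)] $\partial_\tau F(v)=2\pi i\,F(\tom_\zeta v)$.
\end{enumerate}
Using the bases of Subsection \ref{SubEll}, (W) is a family of identities between meromorphic functions. Hence all three conditions persist under analytic continuation. For $\h=0$ they define $\mathcal C(V)$.

Let $C_2(V)$ be the span of all $a[-2]b$. Then $R_V=V/C_2(V)$ is a Poisson algebra with product $a[-1]b$ and bracket $a[0]b$. The VOA is \emph{quasi-lisse} if it is finitely strongly generated and $\operatorname{Specm}R_V$ has finitely many symplectic leaves \cite{AK}.

Let $G_p$ be the span of the vectors $a^{\nu_1}[-k_1]\cdots a^{\nu_l}[-k_l]\vac$ with all $k_m\geq1$ and $\sum d_{\nu_m}\leq p$. This is Li's filtration \cite{Li,Ar}. It satisfies $V_{[p]}\subseteq G_p$ and
\begin{equation}\label{filt}
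G_p[k]G_{p'}\subseteq G_{p+p'}\quad(k\in\Z),\qquad G_p[k]G_{p'}\subseteq G_{p+p'-1}\quad(k\geq0).
\end{equation}
In particular $C_2(V)\cap V_{[p]}\subseteq G_{p-1}$, and the factors of a spanning vector of $G_p$ may be permuted modulo $G_{p-1}$.

\section{Proofs of theorems}\label{SecProofs}

Step one proves the formal identities satisfied by $\Theta_S$. Step two shows that Jacobi blocks form a local system with regular singularities. Step three proves a statement about twisted traces on filtered algebras, and Step four applies it at the cusp to show that the monodromy is trivial. The results are assembled in Step five.

\subsection{Step one}

Here $V$ is arbitrary. Part (a) below is an iteration of Zhu's recursion. Related recursions for inserted zero modes are used in \cite{Miy1,Kr,AKe,ASSW}.

\begin{proposition}\label{PropFormal}
Let $S\in\mathcal C(V)$. The following hold as identities of formal power series in $u\in\g$, or in $t$.
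\begin{enumerate}
\item[(a)] If $S=S_M$, then \eqref{trace} holds.
\item[(b)] The law \eqref{law} holds.
\item[(c)] Let $\mathbf a(z)$ be a power series in $t$ whose coefficients are meromorphic functions with poles in $\Lambda$ and values in a finite-dimensional subspace of $V$. If $\mathbf a(z+2\pi i)=\mathbf a(z)$ and $\mathbf a(z+2\pi i\tau)=e^{2\pi itu[0]}\mathbf a(z)$, then
\[
\Theta_S\bigl(\Res_zY[\mathbf a(z),z]b;tu,\tau\bigr)=0\qquad(b\in V).
\]
\item[(d)] The restriction of $\Theta_S$ to any abelian subalgebra of $\g$ satisfies (U) and (T).
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By \eqref{zeta1} and \eqref{Jacobi}, $o(u_\zeta b)$ is the sum of $\frac12\bigl(o(u)o(b)+o(b)o(u)\bigr)$ and
\[
\sum_{k\geq1}\frac{o_{-k}(u)o_k(b)-q^ko_k(b)o_{-k}(u)+o_{-k}(b)o_k(u)-q^ko_k(u)o_{-k}(b)}{1-q^k}.
\]
Multiply on the right by $o(u)^lq^{o(\tom)}$ and take the trace. Since $o(u)$ commutes with every $o_k(u)$, each term of the displayed sum contributes zero by cyclicity. Therefore
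\[
\tr_Mo(u_\zeta b)o(u)^lq^{o(\tom)}=\tr_Mo(b)o(u)^{l+1}q^{o(\tom)}.
\]
Induction gives $S_M(u_\zeta^lv,\tau)=\tr_Mo(v)o(u)^lq^{o(\tom)}$.

(b) Write $\zeta^\gamma(z)=\zeta(z,\gamma\tau)$. By \eqref{zeta2} and \eqref{comm},
$j^{L[0]}(u/j)_{\zeta^\gamma}j^{-L[0]}=u_\zeta+\frac s{2\pi i}u[1]$. Hence
\[
\Theta_S(j^{-L[0]}v;u/j,\gamma\tau)=(S|\gamma)\bigl(e^{2\pi iu_\zeta+su[1]}v,\tau\bigr).
\]
As $[u[1],u_\zeta]=\ip{u,u}$, the exponential equals $e^{\pi is\ip{u,u}}e^{2\pi iu_\zeta}e^{su[1]}$.

(c) Put $\delta(z)=2\pi i\sum_{k\geq0}\zeta^{(k)}(z)u[k]/k!$. By \eqref{comm},
\[
e^{2\pi itu_\zeta}\,Y[\mathbf a(z),z]=Y[e^{t\delta(z)}\mathbf a(z),z]\,e^{2\pi itu_\zeta}.
\]
The $u[k]$ commute and $\delta(z+2\pi i\tau)=\delta(z)-2\pi iu[0]$. So the coefficients of $e^{t\delta(z)}\mathbf a(z)$ are elliptic with poles in $\Lambda$, and $S$ annihilates the residue.

(d) Condition (U) follows from $[u_\zeta,h_\zeta]=0$. For (T), equation \eqref{comm} and $\Res\zeta\zeta''=0$ give $[u_\zeta,\tom_\zeta]=u_{\zeta\zeta'}$. By \eqref{zeta2}, $[q\partial_q+\tom_\zeta,u_\zeta]=\frac12u_{\zeta''}$, and this operator commutes with $u_\zeta$ by \eqref{heis}. Thus
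\[
q\partial_q\Theta_S(v)=S\bigl((q\partial_q+\tom_\zeta)e^{2\pi iu_\zeta}v\bigr)=\Theta_S(\tom_\zeta v)+\pi i\,S\bigl(u_{\zeta''}e^{2\pi iu_\zeta}v\bigr).
\]
The last term vanishes because $\zeta''$ is elliptic.
\end{proof}

\subsection{Step two}\label{Step2}

From here until Step five, $V$ is quasi-lisse and $\h$ is as in Theorem \ref{ThmB}.

\begin{lemma}\label{LemInv}
The operations \eqref{slash} and \eqref{ell} take Jacobi blocks to Jacobi blocks.
\end{lemma}

\begin{proof}
Put $\Xi=e^{-\pi is\ip{u,u}}j^{-L[0]}e^{-su[1]}$, so that $(F|\gamma)(v;u,\tau)=F(\Xi v;u/j,\gamma\tau)$. Let $a$ have charge $\alpha$. By \eqref{comm} and \eqref{shift}, $\Xi a_\psi\Xi^{-1}=\tilde a_\chi$, where $\tilde a$ has charge $\alpha$ and $\chi(z)=e^{-c\alpha(u)z}\psi(jz)$. If $\psi$ is $\alpha(u)$-elliptic for $\tau$, then $\chi$ is $\alpha(u/j)$-elliptic for $\gamma\tau$, because $a-c\,\gamma\tau=1/j$ (here $a$ is the matrix entry). This proves (W) for $F|\gamma$.

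The same formulas, with \eqref{zeta2} and $\partial_\tau s=-s^2$, give
\begin{align*}
\Xi^{-1}h_{\zeta^\gamma}\Xi&=j\Bigl(h_\zeta+s\ip{u,h}+\tfrac s{2\pi i}h[1]\Bigr),\\
\Xi^{-1}\tom_{\zeta^\gamma}\Xi&=j^2\Bigl(\tom_\zeta+su_\zeta+\tfrac{s^2}2\ip{u,u}+\tfrac s{2\pi i}\bigl(L[0]+su[1]\bigr)\Bigr),\\
\Xi^{-1}\partial_h\Xi&=-2\pi is\ip{u,h}-sh[1],\qquad\Xi^{-1}\partial_\tau\Xi=\pi is^2\ip{u,u}-sL[0].
\end{align*}
Adding these up, we find
\[
\partial_h\Xi+\tfrac{2\pi i}jh_{\zeta^\gamma}\Xi=2\pi i\,\Xi h_\zeta,\qquad\partial_\tau\Xi-\tfrac{2\pi is}ju_{\zeta^\gamma}\Xi+\tfrac{2\pi i}{j^2}\tom_{\zeta^\gamma}\Xi=2\pi i\,\Xi\tom_\zeta.
\]
By the chain rule these are (U) and (T) for $F|\gamma$.

The system is visibly unchanged by $u\mapsto u+\mu$. Finally, for $\gamma_0=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, substitution gives $F|[\lambda,0]|\gamma_0=F|\gamma_0|[0,-\lambda]$. Since \eqref{slash} is a group action, \eqref{ell} also preserves the system.
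\end{proof}

Let $I\subseteq R_V$ be the ideal generated by the $a^\nu$ with $\alpha_\nu\neq0$, and put $\bar R=R_V/I$. If $R_V^\alpha$ denotes the part of charge $\alpha$, then $\bar R=R_V^0/\sum_{\alpha\neq0}R_V^\alpha R_V^{-\alpha}$. This is a graded Poisson algebra.

\begin{lemma}\label{LemFixed}
The variety $\bar X=\operatorname{Specm}\bar R$ has finitely many symplectic leaves. Moreover, $\bar R/\{\bar R,\bar R\}$ is finite-dimensional, and each $h\in\h$ is nilpotent in $\bar R$.
\end{lemma}

\begin{proof}
The charge grading defines an action of a torus $T$ on $\operatorname{Specm}R_V$ by Poisson automorphisms, with fixed locus $\bar X$. Since there are finitely many leaves, each leaf $L$ is a smooth locally closed subvariety \cite[Proposition 3.7]{BG}, and it is stable under the connected group $T$. So $L^T$ is smooth, and its tangent space at $x$ is $(T_xL)^T$.

The space $T_xL$ is spanned by Hamiltonian vectors of functions of definite charge, and such a vector is a $T$-weight vector of the corresponding weight. Therefore $(T_xL)^T$ is spanned by the Hamiltonian vectors of $R_V^0$. Thus the leaves of $\bar X$ are the finitely many components of the $L^T$.

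A finitely generated Poisson algebra with finitely many leaves is finite-dimensional modulo its brackets, by the theorem of Etingof and Schedler \cite{ES}. Lastly, $h$ is Poisson central in $\bar R$, so it takes finitely many values on $\bar X$. Since $\bar X$ is a cone and $h$ has weight one, $h$ vanishes on $\bar X$.
\end{proof}

Choose finitely many $v_l\in V_{[p_l]}$ whose images span $\bar R/\{\bar R,\bar R\}$.

\begin{lemma}\label{LemRed}
For each $v\in G_p$, the identities (W) imply a relation
\begin{equation}\label{red}
F(v)=\sum_{p_l\leq p}c_l(u,\tau)F(v_l).
\end{equation}
Here $c_l$ is independent of $F$. It is a polynomial in the Laurent coefficients of $\zeta$ and of the $P(z,\alpha_\nu(u))$ with $\alpha_\nu\ne0$, and has degree at most $p-p_l$ in the latter.
\end{lemma}

\begin{proof}
Use induction on $p$. Modulo $G_{p-1}$, the space $G_p$ is spanned by $V_{[p]}$ and by vectors $a^\nu[-k]b$ with $k\geq2$ and $b\in G_{p-d_\nu}$. By the choice of the $v_l$, and since $C_2(V)\cap V_{[p]}\subseteq G_{p-1}$, the space $V_{[p]}$ is spanned modulo $G_{p-1}$ by three kinds of vectors: the $v_l$ of weight $p$, vectors $a[0]b$ with $a$ of charge zero, and vectors $a^\nu[-1]b$ with $\alpha_\nu\neq0$ and $b\in G_{p-d_\nu}$.

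By (W), $F(a[0]b)=0$. For each of the vectors $a^\nu[-k]b$ above, a multiple of $\zeta^{(k-1)}$ or of $P^{(k-1)}$ is an $\alpha_\nu(u)$-elliptic function $\psi=z^{-k}+\sum_{m\geq0}\psi_mz^m$. So (W) gives $F(a^\nu[-k]b)=-\sum_{m\geq0}\psi_mF(a^\nu[m]b)$. By \eqref{filt}, $a^\nu[m]b\in G_{p-1}$.
\end{proof}

\begin{proposition}\label{PropLoc}
The germs of Jacobi blocks form a local system of finite rank on $\mathcal X$. Let $t$ be a local equation of $\mathcal D$ at a smooth point. For each block $F$ there is a constant $C$ such that
\begin{equation}\label{growth}
F(v)=O(|t|^{-p-C})\qquad\text{for all $p$ and all }v\in G_p
\end{equation}
as $t\to0$ with bounded argument, locally uniformly in the other coordinates.
\end{proposition}

\begin{proof}
By (U), (T) and \eqref{red}, the vector $\mathbf F=(F(v_l))_l$ determines $F$ and satisfies $d\mathbf F=\Omega\mathbf F$. Here $\Omega$ is a matrix of holomorphic one-forms on $\mathcal X$. So $F$ is determined by the value of $\mathbf F$ at one point. Integrating along rays extends a germ of $\mathbf F$ to any ball in $\mathcal X$ centred at its base point, and \eqref{red} then extends every $F(v)$. This proves the first claim.

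We may take $t=\alpha_\nu(u)-m-n\tau$, and $\partial_t=\partial_h$ with $\alpha_\nu(h)=1$. The coefficient $c_l$ in \eqref{red} has a pole of order at most $p-p_l$ in $t$. Since $h_\zeta G_p\subseteq G_{p+1}$, the vector $\mathbf F^*=(t^{p_l}F(v_l))_l$ satisfies
\begin{equation}\label{Fuchs}
t\partial_t\mathbf F^*=\mathcal M\,\mathbf F^*,\qquad\mathcal M\text{ holomorphic at }t=0.
\end{equation}
Hence $\mathbf F^*=O(|t|^{-C})$, and \eqref{red} gives \eqref{growth}.
\end{proof}

\subsection{Step three}

This step concerns associative algebras. The functionals below are families of twisted traces, as studied in \cite{ESt,KMP}. The proof is modelled on the fact that high finite differences of a Hilbert function vanish, and it uses noncommutative localization as in \cite{Kap}.

Let $Z=\C\{t\}$ be the ring of convergent power series. Let $\mathcal N$ be the space of finite sums of functions $t^\rho(\log t)^lg(t)$ with $\rho\in\C$, $l\geq0$ and $g\in Z$. For $f\in\mathcal N$, let $\ord f$ be the least real part of an exponent of $t$ occurring in $f$.

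Fix $u_0,h\in\h$ and put $y^\alpha=e^{2\pi i\alpha(u_0+th)}\in Z$. Let $A$ be an algebra graded by charges, with a compatible exhaustive filtration $A_{\leq0}\subseteq A_{\leq1}\subseteq\cdots$. We assume the following.
\begin{enumerate}
\item[(A1)] $R=\gr A$ is commutative. It is a finite module over the subalgebra generated by the symbols of finitely many elements $a^\nu\in A_{\leq d_\nu}$ of charges $\alpha_\nu$, where $d_\nu\geq1$.
\item[(A2)] An element of $A_{\leq1}$ of charge zero, also denoted $h$, satisfies $[h,a]=\alpha(h)a$ for all $a$ of charge $\alpha$. Its symbol $\bar h$ is nilpotent modulo $(x_1,\dots,x_r)$, where $x_1,\dots,x_r$ are the symbols of those $a^\nu$ with $\re\alpha_\nu(h)>0$.
\end{enumerate}

\begin{proposition}\label{PropTrace}
Let $f:A\to\mathcal N$ be linear. Suppose that, for $a$ of charge $\alpha$ and all $b$ and $p$,
\begin{equation}\label{twtr}
f(ab)=y^\alpha f(ba),\qquad\frac d{dt}f(b)=2\pi i\,f(hb),\qquad\ord f(A_{\leq p})\geq-p-C,
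\end{equation}
where $C$ is a constant. Then every $f(a)$ is meromorphic at $t=0$.
\end{proposition}

\begin{proof}
Let $\mathsf A=\bigoplus_pA_{\leq p}\hbar^p$ be the Rees algebra. It is graded by degree $p$ and by charge, and $\mathsf A/\hbar=R$. Bimodules on which $\hbar$ acts centrally are modules over $E=\mathsf A\otimes_{\C[\hbar]}\mathsf A^{\mathrm{op}}$. Let $\mathsf B=\mathsf A\otimes Z$, with the usual left action and the right action $b\cdot a=y^\alpha ba$ for $a$ of charge $\alpha$. Multiplication by $t$ is a bimodule endomorphism of $\mathsf B$ of degree $0$. By (A2),
\[
D(b\otimes g)=b\,(h\hbar)\otimes g+\frac1{2\pi i}\,\hbar b\otimes\frac{dg}{dt}
\]
is a bimodule endomorphism of degree $1$. By \eqref{twtr}, setting $\hbar=1$ in $(b\otimes g)\otimes a\mapsto g\,f(ab)$ defines a map
\[
\hat f:\mathsf B\otimes_E\mathsf A\to\mathcal N,\qquad\hat f\circ t=t\hat f,\quad\hat f\circ D=\frac1{2\pi i}\frac d{dt}\circ\hat f.
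\]
It takes elements of degree $p$ to functions of order at least $-p-C$.

The graded ring $E\otimes Z$ is Noetherian, because its quotient $R\otimes R\otimes Z$ by $\hbar$ is. Choose a resolution $Q$ of $\mathsf B$ by finitely generated free bigraded $E\otimes Z$-modules. Fix $a\in A_{\leq p}$ of charge $\beta$. For a bounded complex $\mathsf N$ of bigraded bimodules, let $T(\mathsf N)$ be the charge $\beta$ part of $H^0(Q\otimes_E\mathsf N)$. It is graded by degree, and $t$ and $D$ act on it, functorially in $\mathsf N$. If $\hbar\mathsf N=0$, then $T(\mathsf N)$ is computed from $Q/\hbar$, which is a free resolution of $\mathsf B/\hbar$ over the commutative ring $R\otimes R\otimes Z$.

Put $\mathsf N_k=\mathsf A/\hbar^k$. In this ring $(\operatorname{ad}b)^k=0$ for every $b$, so every multiplicative set is a two-sided denominator set. For $\mathcal I\subseteq\{1,\dots,r\}$, let $\mathsf N_{k,\mathcal I}$ be the localization at the elements $a^\nu\hbar^{d_\nu}$ lifting the $x_m$ with $m\in\mathcal I$. Form the \v Cech complexes
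\[
\check C_k=\Bigl(\bigoplus_{|\mathcal I|=1}\mathsf N_{k,\mathcal I}\to\bigoplus_{|\mathcal I|=2}\mathsf N_{k,\mathcal I}\to\cdots\Bigr),\qquad\Gamma_k=\bigl(\mathsf N_k\to\check C_k\bigr),
\]
both starting in cohomological degree $0$. There is an exact sequence
\begin{equation}\label{les}
T(\Gamma_k)\to T(\mathsf N_k)\to T(\check C_k).
\end{equation}
Localization is exact, so we also have exact sequences
\begin{equation}\label{dev}
0\to\check C_1\xrightarrow{\ \hbar^k\ }\check C_{k+1}\to\check C_k\to0,\qquad0\to\Gamma_1\xrightarrow{\ \hbar^k\ }\Gamma_{k+1}\to\Gamma_k\to0.
\end{equation}
We make three claims.

\emph{Claim 1: $t^{rk}$ annihilates $T(\check C_k)$.} Let $m\in\mathcal I$, and let $x=x_m$ have charge $\alpha$. On $\mathsf N_{1,\mathcal I}$ the elements $x\otimes1$ and $1\otimes x$ act by the same invertible operator. On $\mathsf B/\hbar$ their actions differ by the factor $y^\alpha$. Hence $1-y^\alpha$ annihilates $\Tor^{R\otimes R}_*(\mathsf B/\hbar,\mathsf N_{1,\mathcal I})$. Since $\alpha(h)\neq0$, the element $1-y^\alpha$ divides $t$ in $Z$. The complex $\check C_1$ has $r$ terms, which proves the claim for $k=1$. The general case follows from \eqref{dev}.

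\emph{Claim 2: $D$ is locally nilpotent on $T(\Gamma_k)$.} The cohomology modules of $\Gamma_1$ are the local cohomology modules of $R$ along $(x_1,\dots,x_r)$. By (A2), $\bar h$ is locally nilpotent on them. On $\mathsf B/\hbar$ the operator $D$ is multiplication by $\bar h$, so it is locally nilpotent on their Tor groups with $\mathsf B/\hbar$. Local nilpotence passes to subquotients and extensions. The claim follows for $k=1$ by the hyper-Tor spectral sequence, and then for all $k$ by \eqref{dev}.

\emph{Claim 3: $T(\check C_1)$ vanishes in all degrees below some $-C'$.} Each term of $Q$ is finitely generated. By the same spectral sequence, it suffices to show that the degrees in each charge component of $H^*(\check C_1)$ are bounded below. By (A1), $R$ has a finite resolution by finitely generated free bigraded modules over the polynomial ring $\mathcal P$ on the $a^\nu$. So it suffices to prove the assertion with $\mathcal P$ in place of $R$.

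The \v Cech cohomology of $\mathcal P$ has a basis of Laurent monomials in which the exponents of $x_1,\dots,x_r$ are either all nonnegative or all negative. Monomials of the first kind have degree at least $0$. Recall that $\re\alpha_\nu(h)$ is positive for the $x_m$ and nonpositive for the other variables. Hence, in a monomial of the second kind with given charge, the negative exponents are bounded. So its degree is bounded below, which proves the claim.

Now let $\xi=1\otimes a\hbar^p\in T(\mathsf A)$, which has degree $p$. Fix $k_0>p+C'$ with $k_0\ge1$, and put $m=rk_0$. By Claim 1, $t^m\xi$ has image zero in $T(\check C_{k_0})$. By Claim 3 and \eqref{dev}, the map $T(\check C_{k+1})\to T(\check C_k)$ is injective in degree $p$ for $k\geq k_0$. So $t^m\xi$ has image zero in $T(\check C_k)$ for \emph{every} $k\geq k_0$, with the same $m$.

By \eqref{les} and Claim 2, for each such $k$ there is an $n$ such that $D^nt^m\xi$ vanishes in $T(\mathsf N_k)=T(\mathsf A)/\hbar^k$. Thus $D^nt^m\xi=\hbar^k\eta$ with $\eta$ of degree $p+n-k$. Applying $\hat f$ gives
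\[
\ord\frac{d^n}{dt^n}\bigl(t^mf(a)\bigr)\geq k-n-p-C.
\]
Suppose $t^mf(a)$ contains a term $t^\rho(\log t)^l$ which is not holomorphic at $0$. Then the exponent $\rho-n$ occurs in its $n$th derivative for every $n$. So $\re\rho\geq k-p-C$ for all $k\geq k_0$, which is impossible. Hence $t^mf(a)$ is holomorphic.
\end{proof}

\subsection{Step four}

We apply Proposition \ref{PropTrace} to the higher Zhu algebras $A_n(V)=V/O_n(V)$ of \cite{DLM}. In our notation, $O_n(V)$ is spanned by the vectors $\tom[0]b$ and $a_{\psi_n}b$, and the product is $a*b=a_{\phi_n}b$, where
\[
\psi_n=\frac{w^{n+1}}{(w-1)^{2n+2}},\qquad\phi_n=\sum_{m=0}^n\binom{-n-1}m\frac{w^{n+1}}{(w-1)^{n+m+1}}.
\]
In $A_n(V)$ one has $a*b-b*a=a[0]b$ \cite[Lemma 2.1]{DLM}. Both functions are $O(w^{n+1})$ at $0$. At $\infty$ we have $\psi_n=O(w^{-n-1})$ and $\phi_n=1+O(w^{-n-1})$.

Fix $h\in\h$ with $\re\alpha_\nu(h)\neq0$ whenever $\alpha_\nu\neq0$.

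\begin{lemma}\label{LemZhu}
The algebra $A=A_n(V)$, filtered by the images of the $G_p$, satisfies (A1) and (A2).
\end{lemma}

\begin{proof}
By \eqref{filt} the filtration is multiplicative and $\gr A$ is commutative. Also $[h,a]=h[0]a=\alpha(h)a$.

If $O_n(V)=O_{n-1}(V)$, we may lower $n$ without changing $A$. We may therefore assume that the regular $A$-module does not factor through $A_{n-1}(V)$. Then \cite[Theorem 4.1]{DLM} gives an $\mathbb N$-graded weak module $M=\bigoplus M(m)$ with $M(n)=A$; see also \cite{He}. In particular $v\mapsto o(v)$ is a faithful action of $A$ on $M(n)$.

Call $o_{k_1}(a^{\nu_1})\cdots o_{k_l}(a^{\nu_l})$ a \emph{word} of size $\sum d_{\nu_m}$. The powers of $w-1$ span the Laurent series in $z$ topologically. So \eqref{Jacobi} shows inductively that, for $v\in G_p$, the mode $o_k(v)$ acts on each $M(m)$ as a linear combination of words of size at most $p$. Conversely, take $\psi$ vanishing to high order at $0$ and agreeing with $w^k$ to high order at $\infty$. Then \eqref{Jacobi} shows that $o_k(a)o_l(b)$ acts on a given $M(m)$ as $o_{k+l}(a_\psi b)$. Hence $A_{\leq p}$ is the span of the words of size at most $p$ with $\sum k_m=0$, restricted to $M(n)$.

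By \eqref{Jacobi} with $\psi=w^k$ and \eqref{filt}, permuting the letters of a word changes it by words of smaller size. A word whose positive indices sum to more than $n$ annihilates $M(n)$ once those letters are moved to the right, so its symbol is zero. Therefore $\gr A$ is generated, as a module over the subalgebra generated by the symbols of the $o(a^\nu)$, by finitely many words in the nonzero modes. This proves (A1). It also shows that a word containing a nonzero mode has nilpotent symbol.

Take $\psi=w/(w-1)$, for which $a_\psi b\equiv a[-1]b$ modulo lower filtration. By \eqref{Jacobi}, the symbol of $a[-1]b$ is the product of the symbols of $a$ and $b$, modulo nilpotents. Taking symbols thus defines a ring homomorphism from $R_V$ to $\gr A$ modulo its nilradical.

By Lemma \ref{LemFixed}, some power of $h$ in $R_V$ is a sum of monomials of charge zero, each containing a generator of nonzero charge. Each such monomial contains a generator with $\re\alpha_\nu(h)>0$. This proves (A2).
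\end{proof}

The use of Fourier coefficients as functionals on $A_n(V)$ in the next proof follows Miyamoto's treatment of the untwisted $C_2$-cofinite case \cite{Miy2}.

\begin{proposition}\label{PropMono}
The local system of Jacobi blocks on $\mathcal X$ has trivial monodromy.
\end{proposition}

\begin{proof}
Since $\h\times\HH$ is simply connected, $\pi_1(\mathcal X)$ is generated by the conjugates of one small loop around each component of $\mathcal D$. The action of $\SL$ moves each component to one of the form $\alpha_\nu(u)=k$ with $k\in\Z$. By Lemma \ref{LemInv}, it suffices to treat such a component.

Choose $u_0$ on this hyperplane and on no other hyperplane of the same form. Let $\mathcal B$ be the universal cover of a small ball about $u_0$ with the hyperplane removed. For large $y_0$, the Jacobi blocks on $\mathcal B\times\{\im\tau>y_0\}$ form a finite-dimensional space, on which $\tau\mapsto\tau+1$ acts. Let $F$ be a generalized eigenvector. Then $F=q^\lambda\sum_l\tau^lF_l$ is a finite sum with each $F_l$ periodic in $\tau$. Each $q^\lambda F_l$ is a combination of translates of $F$ with coefficients polynomial in $\tau$.

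By (T) and \eqref{red}, the vector $\mathbf F$ satisfies an equation $q\partial_q\mathbf F=\mathcal M'\mathbf F$ with $\mathcal M'$ holomorphic at $q=0$. So it has moderate growth as $q\to0$. The coefficients in \eqref{red} are also holomorphic at $q=0$. After shifting $\lambda$ by an integer, we therefore have, for all $v$,
\[
F(v;u,\tau)=\sum_l\sum_{n\geq0}F_{l,n}(v;u)\,\tau^lq^{\lambda+n}.
\]

Fix $l$ and $n$, and put $f(v)=F_{l,n}(v;u_0+th)$. This function is an integral, over a compact segment of values of $\tau$, of a combination of translates of $F$. So it obeys \eqref{growth}. Its branches span a finite-dimensional space, because the space of blocks is finite-dimensional. Hence $f(v)\in\mathcal N$, and $\ord f(G_p)\geq-p-C$.

We next check the other two conditions in \eqref{twtr}. Let $a$ have charge $\alpha$, and put $y=e^{2\pi i\alpha(u)}$. Let $(\psi,\epsilon)$ be $(\psi_n,0)$ or $(\phi_n,1)$. For large $\im\tau$ define
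\[
\Psi(w)=\psi(w)+\sum_{k\geq1}\Bigl(y^{-k}\psi(q^kw)+y^k\bigl(\psi(q^{-k}w)-\epsilon\bigr)\Bigr).
\]
Then $\Psi(qw)=y(\Psi(w)-\epsilon)$. The Laurent coefficients of $\Psi-\psi$ at $z=0$ are power series in $q$ divisible by $q^{n+1}$. We apply (W) and (U) and extract the coefficient of $\tau^lq^{\lambda+n}$. The resulting identities hold for generic $u$, and so for all $u$ by continuity.
\begin{itemize}
\item If $\epsilon=0$, then $\Psi$ is $\alpha(u)$-elliptic, so $F_{l,n}(a_{\psi_n}b)=0$. Also $F_{l,n}(\tom[0]b)=0$. Thus $f$ is defined on $A_n(V)$.
\item If $\epsilon=1$, then $(1-y)\Psi+y$ is $\alpha(u)$-elliptic. So $(1-y)F_{l,n}(a*b)+yF_{l,n}(a[0]b)=0$, that is, $f(a*b)=y^\alpha f(b*a)$.
\item If $\epsilon=1$ and $\alpha=0$, then $\Psi-\zeta$ is elliptic. So $\partial_hF(b)=2\pi iF(h_\Psi b)$, which gives $\frac d{dt}f(b)=2\pi if(h*b)$.
\end{itemize}
By Lemma \ref{LemZhu} and Proposition \ref{PropTrace}, each $f(v)$ is single-valued in $t$. Hence $F(v;u_0+th,\tau)$ is single-valued in $t$ for all $v$. A block is determined by its values at one point, so the loop around $t=0$ fixes $F$. The generalized eigenvectors span, and the proof is complete.
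\end{proof}

\subsection{Step five}

\noindent\textit{Proof of Theorem \ref{ThmA}.}
Fix $v$. Choose $p$ so large that $v\in W=\bigoplus_{m\leq p}V_{[m]}$ and $V_{[p+1]}\subseteq C_2(V)$. Let $u$ and $\tau$ range over relatively compact open sets. Choose $\rho>0$ so that $\|2u[0]\|<\rho$ on $W$ for these $u$.

By Lagrange interpolation, there is a polynomial $\kappa(\sigma)$, with coefficients holomorphic in $\tau$, such that $\kappa(m+n\tau)=n$ at the finitely many lattice points that can lie in $|\sigma|\leq\rho$. The function
\[
\Psi(z,\sigma)=-P'(z,\sigma)+\kappa(\sigma)P(z,\sigma)=z^{-2}+\sum_{l\geq-1}\Psi_l(\sigma,\tau)z^l
\]
is $\sigma$-elliptic. It is holomorphic for $|\sigma|<\rho$, because the residue of $P$ at $\sigma=m+n\tau$ is a multiple of $e^{nz}$.

Let $a,b$ be homogeneous with $a[-2]b\in V_{[p+1]}$. Proposition \ref{PropFormal}(c), applied to $\mathbf a(z)=\Psi(z,tu[0])a$, gives
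\[
\Theta_S(a[-2]b;tu,\tau)=-\sum_{l\geq-1}\Theta_S\bigl((\Psi_l(tu[0],\tau)a)[l]b;tu,\tau\bigr).
\]
The vectors on the right lie in $W$ and are holomorphic for $|t|<2$. Moreover,
\[
\frac d{dt}\Theta_S(b;tu,\tau)=2\pi i\,\Theta_S(u_\zeta b;tu,\tau),\qquad u_\zeta W\subseteq W+V_{[p+1]}.
\]
So the $W^*$-valued series $\Theta_S(\,\cdot\,;tu,\tau)$ solves a linear ordinary differential equation in $t$ whose coefficients are holomorphic in $(t,u,\tau)$ for $|t|<2$. Its initial value is holomorphic in $\tau$. It therefore converges for $|t|<2$, locally uniformly in $(u,\tau)$. Setting $t=1$ proves convergence, and Proposition \ref{PropFormal}(b) gives \eqref{law}.

By Proposition \ref{PropFormal}(a), the holomorphic function $q^{\mathbf c/24-\lambda}\Theta_{S_M}$ is periodic in $\tau$. Its Fourier coefficients are entire in $u$, with the same Taylor series as the traces in \eqref{trace}. So \eqref{trace} is its Fourier expansion. \hfill\qed

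\medskip
This proof uses $V_0=\C\vac$ only through the relations $u[k]u=\delta_{k,1}\ip{u,u}\vac$ for $k\geq0$. It therefore applies, in any $C_2$-cofinite VOA, to any subspace of $V_{[1]}$ on which these relations hold. This includes the setting of \cite{Kr}.

\medskip
\noindent\textit{Proof of Corollary \ref{CorA}.}
Put $J'=dJ+bK$, $K'=cJ+aK$ and $u=J'+\tau K'$. Then $u/j=J+\gamma\tau K$ and $K+cu=jK'$. Hence $\ip{u/j,K}+s\ip{u,u}=\ip{u,K'}$, and the formula follows from \eqref{law}. If $J[0]K=0$, then $o(J)$ and $o(K)$ commute. The last claim then follows from \eqref{trace} and cyclicity of the trace. \hfill\qed

\medskip
Below we use Bernstein's inequality: a polynomial of degree at most $k$ which is bounded by $1$ on a ball of radius $\varepsilon$ is bounded by $(\rho/\varepsilon)^k$ on the concentric ball of radius $\rho\geq\varepsilon$.

\medskip
\noindent\textit{Proof of Theorem \ref{ThmB}.}
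(a) By Propositions \ref{PropLoc} and \ref{PropMono}, every germ extends to a single-valued block on $\mathcal X$, and these blocks form a finite-dimensional space. By \eqref{growth} they are meromorphic at the smooth points of $\mathcal D$. They are then meromorphic everywhere, since the singular locus of $\mathcal D$ has codimension at least two. Invariance is Lemma \ref{LemInv}.

(b) Fix a homogeneous $v$, which we may include among the $v_l$. Let $u$ range over a closed ball in $\h$ on which no nonzero $\alpha_\nu$ vanishes, and let $\tau$ range over a compact set. Apply Proposition \ref{PropFormal}(c) with $\mathbf a(z)=\psi(z)a$ for $a$ of charge zero and $\psi$ elliptic, and with $\mathbf a(z)=tP^{(k)}(z,t\alpha(u))a$ for $a$ of charge $\alpha$ with $\alpha(u)\neq0$. It shows that $\Theta_S(\,\cdot\,;tu,\tau)$ satisfies (W) over $\C((t))$. So \eqref{red} holds for it.

As in the proof of Proposition \ref{PropLoc}, the series $(t^{p_l}\Theta_S(v_l;tu,\tau))_l=\sum\mathbf y_kt^k$ solves an equation \eqref{Fuchs}, with $\mathcal M=\sum\mathcal M_mt^m$ holomorphic in $(t,u,\tau)$. The recursion
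\[
(k-\mathcal M_0)\mathbf y_k=\sum_{m\geq1}\mathcal M_m\mathbf y_{k-m}
\]
gives $\|\mathbf y_k\|\leq C_1^{k+1}$, uniformly in $u$ and $\tau$. By Bernstein's inequality, the homogeneous terms of $\Theta_S(v;u,\tau)$ obey a bound of the same form on the unit ball of $\h$. So $\Theta_S(v)$ converges near $\{0\}\times\HH$.

By \eqref{red}, all the $\Theta_S(v)$ continue to one common neighbourhood of $\{0\}\times\HH$ with $\mathcal D$ removed. By Proposition \ref{PropFormal}(c) and (d) they form a Jacobi block there, which extends by (a). The law \eqref{law} holds near $u=0$ by Proposition \ref{PropFormal}(b), and hence everywhere.

(c) The function $q^{\mathbf c/24-\lambda}\Theta_{S_M}$ is periodic in $\tau$. In the stated domain its only possible poles are the hyperplanes $\alpha_\nu(u)\in\Z$. Away from these it has a locally uniformly convergent Fourier expansion, whose coefficients are holomorphic in $u$. By Proposition \ref{PropFormal}(a), the coefficients agree near $u=0$, and hence everywhere, with the entire functions in \eqref{trace}. By the maximum principle the series also converges locally uniformly across the hyperplanes. \hfill\qed

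\medskip
\noindent\textit{Proof of Corollary \ref{CorB}.}
Let $\h$ be the Cartan subalgebra, which is abelian since it acts semisimply. For $g=e^{x[0]}$ with $x\in\g$, we have $S\circ g=S$. So $\Theta_S(gv;gu,\tau)=\Theta_S(v;u,\tau)$. The map $(x,h)\mapsto e^{x[0]}h$ is a submersion at $(0,h_0)$ for regular $h_0\in\h$. Hence some ball in $\g$ consists of elements $e^{x[0]}h$ with $x$ and $h$ bounded.

Let $\Delta(u,\tau)$ be the determinant of $\theta(2\pi iu[0])/u[0]$ on $\bigoplus_{p\leq\max d_\nu}V_{[p]}$. It is holomorphic on $\g\times\HH$, invariant under each $g$, and nonzero at $u=0$. It vanishes on every component of $\mathcal D$ except those of the form $\alpha_\nu(u)=0$. Along these, $\Theta_S$ has no pole, by Theorem \ref{ThmB}(b).

Fix a homogeneous $v$, a radius $\rho$ and a compact set of values of $\tau$. For large $m$, the function $\Delta^m\Theta_S(v')$ is holomorphic on the closed ball of radius $\rho$ in $\h$, for all $v'$ of the same weight as $v$. By invariance and Cauchy's estimates, the degree $k$ term of $\Delta^m\Theta_S(v)$ is $O((C_2/\rho)^k)$ on the above ball in $\g$, with $C_2$ independent of $\rho$. By Bernstein's inequality, this series converges for $\|u\|<\rho/C_3$, with $C_3$ independent of $\rho$. Letting $\rho\to\infty$ gives the continuation, and \eqref{law} follows from Proposition \ref{PropFormal}(b). \hfill\qed

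\section{Application: affine VOAs and Jacobi forms}\label{SecApp}

Let $V$ be a quasi-lisse simple affine VOA, and let $\h$ be a Cartan subalgebra of $\g$. The nonzero $\alpha_\nu$ are then the roots. Examples include the admissible levels, and also the non-admissible algebras $L_{-2}(D_4)$, $L_{-3}(E_6)$, $L_{-4}(E_7)$ and $L_{-6}(E_8)$; see \cite{AK,AM}.

Let $\chi$ be the vector of functions $F(\vac;u,\tau)$, where $F$ runs over a basis of $\mathcal J(V,\h)$. Since $u[1]\vac=0$, Theorem \ref{ThmB} gives constant matrices $\varrho(\gamma)$ and $\varrho(\lambda,\mu)$ such that
\begin{align*}
\chi\Bigl(\frac u{c\tau+d},\gamma\tau\Bigr)&=e^{\frac{\pi ic\ip{u,u}}{c\tau+d}}\varrho(\gamma)\,\chi(u,\tau),\\
\chi(u+\lambda\tau+\mu,\tau)&=e^{-2\pi i\ip{\lambda,u}-\pi i\tau\ip{\lambda,\lambda}}\varrho(\lambda,\mu)\,\chi(u,\tau)
\end{align*}
for all coweights $\lambda,\mu$. So the character of every ordinary module is a linear combination of the components of one meromorphic vector-valued Jacobi form. Its poles lie where a root takes a value in $\Z+\Z\tau$. No character formula and no information on the module category is needed, and the same argument applies to every quasi-lisse VOA.

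The poles cannot be avoided. For $V=L_{-4/3}(\mathfrak{sl}_2)$ with root $\alpha$ and $y=e^{2\pi i\alpha(u)}$, the character formula of Kac and Wakimoto \cite{KW} reads
\[
\Theta_{S_V}(\vac;u,\tau)=q^{1/4}\prod_{n\geq1,\ 3\nmid n}\frac1{(1-q^n)(1-yq^n)(1-y^{-1}q^n)}.
\]
This has poles at $\alpha(u)=\pm\tau$. Thus Theorem \ref{ThmA} fails for quasi-lisse VOAs, and the domain in Theorem \ref{ThmB}(c) cannot be enlarged in general.

Finally, \eqref{Krauel} fails for the ordered traces \eqref{Phi} when $J$ and $K$ do not commute. Let $V=L_1(\mathfrak{sl}_2)$, and let $M$ be the irreducible module with top level $\C^2$. Take $J,K$ to be the standard root vectors $e,f$, and let $v=\vac$ and $\gamma=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. After cancelling common scalar factors, \eqref{Krauel} would say
\[
\tr_M\exp\bigl(2\pi i\,o(e)\bigr)\exp\bigl(2\pi i(\tau+1)o(f)\bigr)q^{L(0)}=\tr_M\exp\bigl(2\pi i\,o(e+f)\bigr)\exp\bigl(2\pi i\tau\,o(f)\bigr)q^{L(0)}.
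\]
The top level contributes $\bigl(2-4\pi^2(\tau+1)\bigr)q^{1/4}$ on the left and $2q^{1/4}$ on the right. The remaining levels contribute $O(|\tau|^3|q|^{5/4})$ as $\tau\to i\infty$, so the two sides differ. Corollary \ref{CorA} gives the law that does hold for this pair.

\end{document}
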